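\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[subsection]{Definition}
\newtheorem{ejm}[subsection]{Example}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\orb}{\pi_1^{\mathrm{orb}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\GL}{GL}
\numberwithin{equation}{section}

\title[Characters that do not come from pencils]{On the order of the characters that do not come from pencils}
\author{Claude}
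\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

When a cyclic covering of the projective plane is irregular, one usually finds a pencil of curves behind it. The model is Zariski's sextic $f_2^3+f_3^2=0$~\cite{Za}, whose sixfold covering is irregular because of the pencil spanned by $f_2^3$ and $f_3^2$. For any smooth quasiprojective variety, the characters responsible for such phenomena form the first characteristic variety of the fundamental group. By the work of Beauville~\cite{Be}, Simpson~\cite{Si}, Arapura~\cite{Ar} and others, in the form given in~\cite{ACM}, each of its components is either pulled back from an orbifold curve or is an isolated torsion point.

Artal and Cogolludo~\cite{AC} discovered that the second alternative cannot be removed. The complement of a quintic and a line can have characters of order $10$ with non-zero cohomology which no pencil explains. One would like to know how far such exceptions can go, and the first measure of this is their order.

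Group theory alone gives no bound in terms of the number of relations. If $\sum c_it^i$ is the $n$-th cyclotomic polynomial, the one-relator group $\langle a,t\mid\prod t^ia^{c_i}t^{-i}\rangle$ has isolated points of order~$n$. For plane curves, Libgober's polytopes of quasiadjunction~\cite{Li} locate the relevant characters by linear equations with one unknown per component, but the bound that Cramer's rule then gives is exponential in the number of components. For other results relating characters and pencils, see~\cite{ACL,CL}.

In this paper we determine the growth of the order up to a doubly logarithmic factor. Write $\phi$ for Euler's function. Suppose that $\pi_1(X)$ has a presentation with $R$ relators, and that a character $\xi$ of order $n$ contributes to the irregularity of the associated branched covering. Theorem~\ref{thm-group} says that $\xi$ comes from a pencil as soon as
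\[
\phi(n)>\sqrt{8nR}+2.
\]
So the exceptional characters have order $O(R(\log\log R)^2)$, whatever the number of generators and the length of the relators. For the complement of a plane curve of degree $d$, with arbitrary singularities and any number of components, Theorem~\ref{thm-main} says that a single pencil accounts for \emph{all} the cohomology of $\xi$ as soon as
\[
\phi(n)>2d\sqrt n+2.
\]
Both exponents are optimal: Proposition~\ref{prop-ex} gives exceptional characters of arbitrarily large order $n\geq d^2/16\geq R/16$. As an application, if all prime factors of $N$ exceed $4d^2+5$, then the irregularity of the Kummer covering of exponent $N$ of an arrangement of $d$ lines is given by a combinatorial formula.

The idea of the proof is that the Galois conjugates of $\xi$ supply about $\phi(n)/2$ holomorphic one-forms on the covering, while there is room for only $O(n)$ independent products. Linear inequalities of Castelnuovo--de Franchis type (see for instance~\cite{CP}) give nothing here, and we use a quadratic one, Proposition~\ref{prop-wedge}. It is proved in full, but it serves only as a tool and we claim no priority for it. Its proof combines the Hodge index theorem with a device borrowed from Forster~\cite{Fo} and Dvir--Saraf--Wigderson~\cite{DSW}: rescale, and then bound a rank by comparing two traces.

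The results fall short of a complete description in two ways. We do not classify the exceptional characters. We also prove nothing about characters whose cohomology is purely of weight two. These do not exist for projective varieties, and for plane curves they must be trivial on the meridian of some component.

The plan is the following. In~\S\ref{sec-orb} we translate between orbifold pencils and fibrations of cyclic coverings. The examples are constructed in~\S\ref{sec-ex}, and the inequality on products of forms is proved in~\S\ref{sec-wedge}. The main theorems are in~\S\ref{sec-main}, and two applications in~\S\ref{sec-further}.

\section{Orbifold pencils and cyclic coverings}\label{sec-orb}

Throughout, $X$ is a connected smooth complex quasiprojective variety and $G:=\pi_1(X)$. The $k$-th \emph{characteristic variety} is
\[
\cv_k(G):=\{\xi:G\to\bc^*\mid \dim H^1(G;\bc_\xi)\geq k\}.
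\]
An \emph{orbifold} $Z_m$ is a smooth curve $Z$ with multiplicities $m(p)\geq1$, almost all equal to~$1$. Its group $\orb(Z_m)$ is obtained by removing the points with $m(p)>1$ and killing the $m(p)$-th powers of their meridians. A dominant morphism $\rho:X\to Z$ is an \emph{orbifold morphism} if each divisor $\rho^*(p)$ is divisible by $m(p)$. It induces $\rho_*:G\to\orb(Z_m)$, which is onto if the generic fiber is connected. If in addition $\orb(Z_m)$ is non-abelian, $\rho_*$ is called a \emph{geometric surjection}~\cite{AC}.

\begin{dfn}
A character $\xi$ \emph{comes from a pencil} if $\xi=\chi\circ\rho_*$, where $\rho:X\to Z_m$ is an orbifold morphism with connected generic fiber and $\chi\in\cv_1(\orb(Z_m))$.
\end{dfn}

We need the following part of the structure theorem.

\begin{thm}[\cite{Ar,ACM}]\label{thm-acm}
A point of $\cv_1(G)$ which does not come from a pencil is an isolated point of $\cv_1(G)$ and has finite order.
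\end{thm}

Let $\xi$ have finite order $n$. Let $X_\xi\to X$ be the associated unramified covering, with cyclic group $\mu:=\xi(G)$. Choose a $\mu$-equivariant smooth projective compactification $Y_\xi$ whose boundary $D$ is a divisor. We identify $H^1(G;\bc_\xi)$ with an eigenspace of $H^1(X_\xi;\bc)$, and indicate that eigenspace by the subscript $\xi$. Let $\Div^0_D$ be the space of complex divisors supported on $D$ whose class in $H^2(Y_\xi;\bc)$ is zero. Taking residues gives an equivariant exact sequence
\begin{equation}\label{eq-res}
0\longrightarrow H^1(Y_\xi;\bc)\longrightarrow H^1(X_\xi;\bc)\longrightarrow \Div^0_D\longrightarrow0.
\end{equation}

\begin{dfn}
The \emph{projective depth} of $\xi$ is $k(\xi):=\dim H^1(Y_\xi;\bc)_\xi$, the dimension of the weight one part of $H^1(G;\bc_\xi)$.
\end{dfn}

\begin{rem}\label{rem-galois}
The $\phi(n)$ faithful characters of $\mu$ are Galois conjugate. They therefore have the same multiplicity in every rational representation of $\mu$.
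\end{rem}

If $X=\bp^2\setminus C$ for a reduced curve $C$, we choose $Y_\xi$ so that it has a morphism to $\bp^2$ extending the covering. We call $\xi$ \emph{non-coordinate} if it is non-trivial on the meridian of every component of $C$. The next lemma is well known, see~\cite{Li}.

\begin{lem}\label{lem-noncoord}
A divisor in $(\Div^0_D)_\xi$ involves only components whose stabilizer in $\mu$ is trivial. If $X=\bp^2\setminus C$ and $\xi$ is non-coordinate, then $k(\xi)=\dim H^1(G;\bc_\xi)$.
\end{lem}

\begin{proof}
The first assertion holds because the character is faithful. In the second case, a component of $D$ which dominates a component of $C$ has non-trivial inertia. So a divisor in $(\Div_D^0)_\xi$ is contracted by $Y_\xi\to\bp^2$. The contracted curves have a negative definite intersection matrix, so the divisor is zero. Now use~\eqref{eq-res}.
\end{proof}

We use the Castelnuovo--de Franchis theorem in the following form (see~\cite{Ca}). Let $W$ be a space of holomorphic one-forms on a smooth projective variety, with $\dim W\geq2$ and $W\wedge W=0$. Then $W$ is pulled back by a morphism with connected fibers onto a smooth curve of genus at least~$2$.

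\begin{lem}\label{lem-pencil}
Let $W\subset H^0(Y_\xi,\Omega^1)$ be spanned by eigenforms with faithful characters. Assume that $\dim W\geq2$ and $W\wedge W=0$, and let $f:Y_\xi\to B$ be the corresponding fibration. Then $\mu$ acts faithfully on $B$ and $f$ is equivariant.

Put $B^\circ:=f(X_\xi)$ and $Z:=B^\circ/\mu$, and let $m(p)$ be the order of the stabilizers over $p$. Then $f$ induces a surjective orbifold morphism $\rho:X\to Z_m$, and $\rho_*$ is a geometric surjection. There is a character $\chi$ with $\xi=\chi\circ\rho_*$ for which
\[
\rho^*:H^1(\orb(Z_m);\bc_\chi)\to H^1(G;\bc_\xi)
\]
is the injection $f^*:H^1(B^\circ;\bc)_\xi\to H^1(X_\xi;\bc)_\xi$.
\end{lem}

\begin{proof}
The general fibers of $f$ are the leaves of any non-zero eigenform in $W$. Hence $\mu$ permutes them and acts on $B$. The action is faithful because $B$ carries an eigenform with faithful character.

Since $X_\xi\to X$ is unramified and $B^\circ\to Z$ has ramification index $m(p)$ over $p$, the quotient map $\rho$ is an orbifold morphism. Its general fiber is isomorphic to a Zariski open subset of a general fiber of $f$, so it is connected.

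The covering $B^\circ\to Z$ gives an extension
\[
1\to\pi_1(B^\circ)\to\orb(Z_m)\to\mu\to1.
\]
In particular $\orb(Z_m)$ is non-abelian. The map to $\mu\subset\bc^*$ is the character $\chi$, and equivariance of $f$ gives $\xi=\chi\circ\rho_*$. The extension identifies $H^1(\orb(Z_m);\bc_\chi)$ with $H^1(B^\circ;\bc)_\xi$. Finally, $\rho^*$ is injective because $\rho_*$ is onto.
\end{proof}

\section{Examples}\label{sec-ex}

\begin{ejm}
For coprime $p,q\geq2$, the complement of a generic curve $f_p^q+f_q^p=0$ has group $\bz/p*\bz/q$~\cite{Ok}. This group has two relators, and its characters of order $pq$ are isolated points of $\cv_1$. They come from a pencil. So a bound in terms of the number of relators must allow for pencils, even at isolated points.
\end{ejm}

Exceptional characters of large order are obtained from symmetric squares.

\begin{prop}\label{prop-ex}
Let $a,b\geq2$ be coprime with $ab\neq6$. There are a reduced plane curve $C$ of degree at most $a+3b$ and a non-coordinate character $\xi$ of $\pi_1(\bp^2\setminus C)$, of order $ab$, which has $k(\xi)=1$ and does not come from a pencil.
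\end{prop}

\begin{proof}
Let $F$ be the smooth projective model of $x^a+w^b=1$. The cyclic group $\mu:=\mu_a\times\mu_b$ acts on $F$ with quotient $\bp^1$ and three branch points. Each faithful character therefore occurs exactly once in $H^1(F;\bc)$. Let $Y$ be the symmetric square of $F$, with the diagonal action. Then $H^1(Y;\bc)\cong H^1(F;\bc)$ equivariantly.

We compute $Y/\mu$. On $F\times F$, put $s:=x_2/x_1$ and $\sigma:=w_2/w_1$. The equations of the two factors give
\[
x_1^a=\frac{1-\sigma^b}{s^a-\sigma^b},\qquad w_1^b=\frac{s^a-1}{s^a-\sigma^b}.
\]
Hence $\bc(F\times F)^\mu=\bc(s,\sigma)$. Define $p,v,u$ by
\[
s=\frac{1+p}{1-p},\qquad \sigma=\frac{1+pv}{1-pv},\qquad u=p^2.
\]
Exchanging the factors inverts $s$ and $\sigma$, so it acts by $(p,v)\mapsto(-p,v)$. Thus $\bc(Y)^\mu=\bc(u,v)$. Let $C$ be the branch curve of the normalization in $\bc(Y)$ of the projective $(u,v)$-plane. By purity of the branch locus, a faithful character of $\mu$ defines a character $\xi$ of $\pi_1(\bp^2\setminus C)$. It is non-coordinate, it has order $ab$, and $k(\xi)=1$.

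To estimate the degree, consider
\begin{gather*}
A_1:=(1+p)^a-(1-p)^a,\qquad A_2:=(1-pv)^b-(1+pv)^b,\\
A_3:=(1+p)^a(1-pv)^b-(1-p)^a(1+pv)^b.
\end{gather*}
Then $x_1^a=(1-p)^aA_2/A_3$ and $w_1^b=(1-pv)^bA_1/A_3$. Each $A_i$ is odd in $p$, so $A_i=p\,\tilde A_i(u,v)$. The monomial $p^i(pv)^j$ contributes a term of degree $(i+3j-1)/2$ in $u,v$. The degrees of the three $\tilde A_i$ therefore add up to at most $a+3b-2$. The curve $C$ is contained in the union of $u\tilde A_1\tilde A_2\tilde A_3=0$ and the line at infinity, so $\deg C\leq a+3b$.

Suppose that $\xi=\chi\circ\rho_*$ comes from a pencil. The kernel of $\chi$ defines a curve $B^\circ$ dominated by $X_\xi$, with $H^1(B^\circ;\bc)_\xi\neq0$. This space injects into $H^1(X_\xi;\bc)_\xi$, which has weight one by Lemma~\ref{lem-noncoord}. By Remark~\ref{rem-galois}, the compactification of $B^\circ$ has genus at least $\phi(ab)/2\geq2$. So $Y$ has two independent holomorphic one-forms with zero product. But the product of the forms on $Y$ defined by $\omega,\omega'\in H^0(F,\Omega^1)$ pulls back to $\omega\otimes\omega'-\omega'\otimes\omega$ on $F\times F$. This vanishes only if $\omega$ and $\omega'$ are proportional, a contradiction.
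\end{proof}

\begin{rem}\label{rem-sharp}
For $a=b+1$ we get $n=b(b+1)$ and $d\leq4b+1$, so $n\geq d^2/16$. The Zariski--van Kampen presentation for a generic projection has $R\leq d(d-1)+1\leq d^2$ relators. Hence also $n\geq R/16$.
\end{rem}

\section{Products of eigenforms}\label{sec-wedge}

\begin{prop}\label{prop-wedge}
Let a finite abelian group $\mu$ act faithfully on a connected smooth projective variety $Y$. Let $\omega_1,\dots,\omega_{2\ell}$ be holomorphic one-forms which are eigenforms for pairwise distinct characters. Assume that $\omega_i\wedge\omega_{i+\ell}\neq0$ for $1\leq i\leq\ell$. Then the forms $\omega_i\wedge\omega_j$ span a space of dimension at least $\ell^2$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to a surface.} Take a general complete intersection surface in $Y/\mu$. Its preimage in $Y$ is invariant, and it is irreducible by Bertini's theorem. It passes through a general point with a general tangent plane, so the $\ell$ given products remain non-zero on it. Restriction cannot increase the dimension of the span. After an equivariant resolution, we may assume that $Y$ is a surface.

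\emph{Step 2: rescaling.} Put
\[
c_{ij}:=\int_Y\omega_i\wedge\omega_j\wedge\overline{\omega_i\wedge\omega_j}\geq0,\qquad r_i:=\sum_jc_{ij},\qquad v:=\sum_ir_i>0.
\]
Fix $\varepsilon>0$. We claim that after multiplying the $\omega_i$ by positive constants,
\begin{equation}\label{eq-scale}
r_i\leq(1+\varepsilon)\frac{v}{2\ell}\quad\text{for all }i.
\end{equation}
Consider the function on $\br^{2\ell}$ given by
\[
h(t):=\log\sum_{i,j}c_{ij}e^{t_i+t_j}-\frac1\ell\sum_it_i.
\]
The arithmetic-geometric mean inequality, applied to the $\ell$ positive terms $c_{i,i+\ell}e^{t_i+t_{i+\ell}}$, shows that $h$ is bounded below. So for $\delta>0$ the function $h(t)+\delta\sqrt{1+|t|^2}$ attains a minimum, where $|\nabla h|\leq\delta$. Replace $\omega_i$ by $e^{t_i/2}\omega_i$ for this $t$. In terms of the new forms, $\partial h/\partial t_i=2r_i/v-1/\ell$. Taking $\delta=\varepsilon/\ell$ proves~\eqref{eq-scale}.

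\emph{Step 3: the Hodge index theorem.} For a Hermitian matrix $H$ of size $2\ell$, define the closed real $(1,1)$-form
\[
\theta_H:=\sqrt{-1}\sum_{i,j}H_{ij}\,\omega_i\wedge\overline{\omega}_j,
\]
and put $\theta:=\theta_I$. The form $\theta$ is $\mu$-invariant. For $i\neq j$, the form $\omega_i\wedge\overline\omega_j\wedge\theta$ transforms by a non-trivial character, so its integral is zero. Hence
\[
\int_Y\theta_H\wedge\theta=\sum_iH_{ii}r_i,\qquad\int_Y\theta^2=v.
\]
The intersection form on $H^{1,1}(Y;\br)$ has exactly one positive direction, and $v>0$. Therefore $v\int\theta_H^2\leq(\int\theta_H\wedge\theta)^2$. If $H$ is an orthogonal projector of rank two, its diagonal entries are non-negative with sum $2$. By~\eqref{eq-scale},
\begin{equation}\label{eq-hodge}
\frac1v\int_Y\theta_H^2\leq\frac{(1+\varepsilon)^2}{\ell^2}.
\end{equation}

\emph{Step 4: the choice of $H$.} Let $\nu$ be the probability measure $\theta^2/v$. In local coordinates write $\omega_i=\sum_kM_{ik}\,dz_k$, and let $N:=\overline M$, a $2\ell\times2$ matrix. Then
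\[
\theta_H^2=2\det(N^*HN)\,(\sqrt{-1}\,dz_1\wedge d\bar z_1)\wedge(\sqrt{-1}\,dz_2\wedge d\bar z_2).
\]
For $\nu$-almost every $x$, the columns of $N(x)$ span a plane $\Pi_x\subset\bc^{2\ell}$, which does not depend on the coordinates. Let $N_x$ be a matrix whose columns are an orthonormal basis of $\Pi_x$. Let $e_x\in\bigwedge^2\bc^{2\ell}$ be the product of these columns, a unit vector defined up to a phase. The formula above says that $\theta_H^2=\det(N_x^*HN_x)\,\theta^2$ at $x$.

Fix such a point $y$, and take for $H$ the projector $N_yN_y^*$ onto $\Pi_y$. Then
\[
\det(N_x^*HN_x)=|\det(N_y^*N_x)|^2=|\langle e_x,e_y\rangle|^2,
\]
and~\eqref{eq-hodge} becomes
\begin{equation}\label{eq-corr}
\int_Y|\langle e_x,e_y\rangle|^2\,d\nu(x)\leq\frac{(1+\varepsilon)^2}{\ell^2}.
\end{equation}

\emph{Step 5: the rank.} The operator $T:=\int e_xe_x^*\,d\nu(x)$ is positive semidefinite with trace~$1$. Integrating~\eqref{eq-corr} over $y$ gives $\tr T^2\leq(1+\varepsilon)^2/\ell^2$. By the Cauchy--Schwarz inequality,
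\[
\rank T\geq\frac{(\tr T)^2}{\tr T^2}\geq\frac{\ell^2}{(1+\varepsilon)^2}.
\]
Up to conjugation and a common factor, the coordinates of $e_x$ are the values at $x$ of the forms $\omega_i\wedge\omega_j$, $i<j$. So the kernel of $T$ is the space of linear relations among these forms, and $\rank T$ is the dimension of their span. That dimension is not affected by the rescaling, and we let $\varepsilon\to0$.
\end{proof}

\section{The order of exceptional characters}\label{sec-main}

The following dichotomy is where Galois conjugation enters.

\begin{prop}\label{prop-dich}
Let $\xi$ have order $n$, with $\phi(n)>2$ and $k(\xi)>0$. Then at least one of the following holds.
\begin{enumerate}
\item\label{d1} There is a fibration $f:Y_\xi\to B$ as in Lemma~{\rm\ref{lem-pencil}} such that $H^1(Y_\xi;\bc)$ and $f^*H^1(B;\bc)$ have the same eigenspace for every faithful character of $\mu$.
\item\label{d2} The products of pairs of holomorphic one-forms on $Y_\xi$ span a space of dimension at least $(\phi(n)-2)^2/16$.
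\end{enumerate}
\end{prop}

\begin{proof}
The number $\phi(n)$ is even and at least $4$. Divide the faithful characters of $\mu$ into $\phi(n)/2$ pairs $P=\{\psi,\bar\psi\}$. Let $W_P$ be the sum of the two corresponding eigenspaces of $H^0(Y_\xi,\Omega^1)$. By the Hodge decomposition and Remark~\ref{rem-galois}, $\dim W_P=k(\xi)>0$ for every $P$.

Assume first that $W_P\wedge W_{P'}=0$ for some $P\neq P'$. Two non-zero forms have zero product exactly when they are proportional over $\bc(Y_\xi)$. So $W:=W_P\oplus W_{P'}$ satisfies $W\wedge W=0$, and Lemma~\ref{lem-pencil} applies. The characters in $P$ do not occur in the rational representation $H^1(Y_\xi;\bq)/f^*H^1(B;\bq)$. By Remark~\ref{rem-galois}, no faithful character does. This is~\eqref{d1}.

Otherwise, choose $\ell:=\lfloor\phi(n)/4\rfloor\geq(\phi(n)-2)/4$ and distinct pairs $P_1,\dots,P_{2\ell}$. There are eigenforms $\omega_i\in W_{P_i}$ with $\omega_i\wedge\omega_{i+\ell}\neq0$ for $i\leq\ell$. Their characters are distinct, so Proposition~\ref{prop-wedge} gives~\eqref{d2}.
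\end{proof}

\begin{thm}\label{thm-group}
Let $X$ be a connected smooth quasiprojective variety whose fundamental group $G$ has a finite presentation with $R$ relators. Let $\xi$ be a character of order $n$ with $k(\xi)>0$. If
\[
\phi(n)>\sqrt{8nR}+2,
\]
then $\xi$ comes from a pencil $\rho$, which induces a geometric surjection. Moreover, the whole weight one part of $H^1(G;\bc_\xi)$ is pulled back by $\rho$.
\end{thm}

\begin{proof}
Let $L\subset H^0(Y_\xi,\Omega^2)$ be the span of the products of holomorphic one-forms. The kernel of $H^2(Y_\xi;\bc)\to H^2(X_\xi;\bc)$ is spanned by classes of divisors, so $L\oplus\overline L$ injects into $H^2(X_\xi;\bc)$. Its image is spanned by cup products of classes of degree one. Hence it lies in the image of $H^2(\ker\xi;\bc)$.

The group $\ker\xi$ is the fundamental group of an $n$-fold covering of the presentation complex of $G$, and this covering has $nR$ cells of dimension two. So $2\dim L\leq nR$. The hypothesis says that $(\phi(n)-2)^2/16>nR/2$, which excludes case~\eqref{d2} of Proposition~\ref{prop-dich}. We conclude by case~\eqref{d1} and Lemma~\ref{lem-pencil}.
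\end{proof}

For plane curves the threshold can be expressed by the degree, and the pencil accounts for the classes of weight two as well.

\begin{thm}\label{thm-main}
Let $C\subset\bp^2$ be a reduced curve of degree $d$ and $G:=\pi_1(\bp^2\setminus C)$. Let $\xi\in\cv_1(G)$ have order $n$. Assume that $\xi$ is non-coordinate or, more generally, that $k(\xi)>0$. If
\[
\phi(n)>2d\sqrt n+2,
\]
then there are a geometric surjection $\rho_*:G\to\orb(Z_m)$ and a character $\chi$ such that $\xi=\chi\circ\rho_*$ and
\[
\rho^*:H^1(\orb(Z_m);\bc_\chi)\longrightarrow H^1(G;\bc_\xi)
\]
is an isomorphism.
\end{thm}

\begin{proof}
By Lemma~\ref{lem-noncoord}, $k(\xi)>0$ in either case. We first bound the geometric genus of $Y_\xi$.

Let $f_i=0$ be the components of $C$, of degrees $d_i$, and let
\[
\Omega:=x\,dy\wedge dz+y\,dz\wedge dx+z\,dx\wedge dy.
\]
A holomorphic two-form on $Y_\xi$ with character $\psi$ can be written as $Q\,\Omega/\prod f_i^{\beta_i}$. Here the exponents $\beta_i\in[0,1)$ depend only on $\psi$, and $Q$ is a homogeneous rational function with poles at most along $C$. The form is square integrable, so $Q$ has no poles. Thus $Q$ is a polynomial of degree $a_\psi-3$, where $a_\psi:=\sum\beta_id_i$, and the eigenspace has dimension at most $a_\psi^2/2$.

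Replacing $\psi$ by $\bar\psi$ replaces each non-zero $\beta_i$ by $1-\beta_i$. So $a_\psi+a_{\bar\psi}\leq d$, and
\[
p_g(Y_\xi)\leq\frac14\sum_\psi\bigl(a_\psi^2+a_{\bar\psi}^2\bigr)\leq\frac{nd^2}{4}<\frac{(\phi(n)-2)^2}{16}.
\]
We are therefore in case~\eqref{d1} of Proposition~\ref{prop-dich}. Let $f$, $B^\circ$, $\rho$ and $\chi$ be as in Lemma~\ref{lem-pencil}. By~\eqref{eq-res}, it remains to show that each $\Delta\in(\Div^0_D)_\xi$ is the residue of a class in $f^*H^1(B^\circ;\bc)_\xi$.

Let $E$ be a component of $\Delta$. Its stabilizer is trivial, so it maps birationally to a curve on $Y_\xi/\mu$. This normal surface has a birational morphism to $\bp^2$. Hence $E$ is either rational or birational to a component of $C$, and its geometric genus is less than $d^2/2$. On the other hand, $\phi(n)>2d\sqrt{\phi(n)}$ gives $\phi(n)>4d^2$, so $B$ has genus at least $\phi(n)/2>2d^2$. It follows that $E$ lies in a fiber of $f$.

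The real and imaginary parts of $\Delta$ are thus supported on fibers and numerically trivial. By Zariski's lemma on the intersection form of a fiber, $\Delta=f^*\delta$ for a complex divisor $\delta$ on $B$. This $\delta$ has degree zero and the same character as $\Delta$. Since $\Delta$ is supported on $D$, the divisor $\delta$ is supported on $B\setminus B^\circ$. So $\delta$ is the residue of a class in $H^1(B^\circ;\bc)_\xi$, whose pull-back has residue $\Delta$.
\end{proof}

\begin{cor}\label{cor-order}
Let $\xi\in\cv_1(G)$ be a character which does not come from a pencil.
\begin{enumerate}
\item If $X$ is projective and $G$ has a finite presentation with $R$ relators, then $\xi$ has order $O(R(\log\log R)^2)$.
\item If $X$ is the complement of a plane curve of degree $d$ and $\xi$ is non-coordinate, then $\xi$ has order $O(d^2(\log\log d)^2)$.
\end{enumerate}
Here $R,d\geq3$, and the implied constants are absolute and effective.
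\end{cor}

\begin{proof}
The order $n$ is finite by Theorem~\ref{thm-acm}, and $k(\xi)>0$ in both cases. Apply Theorems~\ref{thm-group} and~\ref{thm-main} together with the classical estimate $\phi(n)\gg n/\log\log n$.
\end{proof}

By Remark~\ref{rem-sharp}, the exponents of $R$ and $d$ in Theorems~\ref{thm-group} and~\ref{thm-main} cannot be lowered.

\section{Further consequences}\label{sec-further}

Let $C$ be a reduced plane curve of degree $d$. Let $S_N$ be a smooth projective model of the covering of $\bp^2\setminus C$ with group $H_1(\bp^2\setminus C;\bz/N)$. For line arrangements these are Hirzebruch's surfaces~\cite{Hz}. The function $N\mapsto b_1(S_N)$ is known to be polynomial periodic~\cite{Hi}. Theorem~\ref{thm-main} shows that only primes of size $O(d^2)$ can make it deviate from its expected value.

Call a pencil of plane curves \emph{complete} for $C$ if its general member is irreducible and at least three of its members are supported on $C$. For such a pencil $\rho$, let $k_\rho$ be the number of these members.

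\begin{cor}\label{cor-kummer}
If all prime factors of $N$ are greater than $4d^2+5$, then
\[
b_1(S_N)=\sum_{\rho\ \mathrm{complete}}\Bigl(2+(k_\rho-2)N^{k_\rho-1}-k_\rho N^{k_\rho-2}\Bigr).
\]
If $C$ is a line arrangement, this number depends only on $N$ and the intersection lattice.
\end{cor}

\begin{proof}
We have $b_1(S_N)=\sum_{\xi^N=1}k(\xi)$, and the trivial character contributes zero. Put $P:=4d^2+6$. If $n>1$ divides $N$, then
\[
\frac{\phi(n)-2}{\sqrt n}\geq\frac{P-3}{\sqrt P}>2d.
\]
So Theorem~\ref{thm-main} applies to every $\xi$ which contributes.

Take such a $\xi$, with its fibration $f:Y_\xi\to B$. The quotient $B/\mu$ is dominated by $\bp^2$, so it is $\bp^1$. Thus $\rho$ is a pencil of some degree $e$, with irreducible general member. The covering $B\to\bp^1$ has at least three branch points. In the member over a branch point, every component not contained in $C$ has multiplicity at least $P$.

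Restrict three such members to a general line. By Riemann--Hurwitz they cut at least $e+2$ distinct points, so
\[
e+2\leq d+3e/P\leq d+e/d.
\]
This forces $d\geq2$ and $e<d<P$. Hence the members over the branch points are supported on $C$. So $\rho$ is complete, and $\xi$ is the pull-back of a character $\chi$ of the $k_\rho$-punctured line. If $\chi$ is non-trivial at $m(\chi)$ punctures, then $k(\xi)=\dim H^1(B;\bc)_\xi=m(\chi)-2$.

Conversely, let $\rho$ be complete, and let $\chi^N=1$ and $m(\chi)\geq3$. The pull-back $\xi$ has $k(\xi)>0$. The holomorphic forms supplied by $(\rho,\chi)$ must come from the fibration $f$ of $\xi$, so $\xi$ determines $\rho$ and $\chi$. Therefore
\[
b_1(S_N)=\sum_\rho\ \sum_{\chi^N=1,\ \chi\neq1}(m(\chi)-2).
\]
With $k=k_\rho$, the inner sum is $k(N^{k-1}-N^{k-2})-2(N^{k-1}-1)$, as required.

For an arrangement, the complete pencils correspond to the positive-dimensional components of the first resonance variety, and $k_\rho-1$ is the dimension of the component~\cite{LY,FY}. These data are determined by the lattice.
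\end{proof}

We finish with representations of higher rank. By Jordan's theorem, there is a number $J=J(r)$ such that each finite subgroup of $\GL_r(\bc)$ has a normal abelian subgroup of index at most $J$.

\begin{cor}
Let $G=\pi_1(X)$ have a finite presentation with $R$ relators. Let $\sigma:G\to\GL_r(\bc)$ be irreducible with finite image $\Gamma$. Assume that $\sigma$ occurs in the first cohomology of a smooth compactification of the associated $\Gamma$-covering. Then either some unramified covering of $X$ of degree at most $J$ has a geometric surjection, or
\[
|\Gamma|\leq Jn^r\quad\text{for some $n$ with}\quad\phi(n)\leq\sqrt{8nJR}+2.
\]
For fixed $r$, the second alternative gives $|\Gamma|\leq R^{r+o(1)}$.
\end{cor}

\begin{proof}
Let $A\subset\Gamma$ be normal abelian of index at most $J$. The group $\sigma^{-1}(A)$ has a presentation with at most $JR$ relators. By Clifford's theorem, $\sigma|_A$ is a sum of $r$ conjugate characters. They have a common order $n$, so $|A|\leq n^r$. As characters of $\sigma^{-1}(A)$ they have positive projective depth. Apply Theorem~\ref{thm-group} to the corresponding covering of $X$.
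\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar}
D.~Arapura, \emph{Geometry of cohomology support loci for local systems. I}, J. Algebraic Geom. \textbf{6} (1997), 563--597.

\bibitem{AC}
E.~Artal and J.I.~Cogolludo, \emph{On the connection between fundamental groups and pencils with multiple fibers}, arXiv:1002.2097.

\bibitem{ACL}
E.~Artal, J.I.~Cogolludo, and A.~Libgober, \emph{Depth of cohomology support loci for quasi-projective varieties via orbifold pencils}, arXiv:1203.2663.

\bibitem{ACM}
E.~Artal, J.I.~Cogolludo, and D.~Matei, \emph{Characteristic varieties of quasi-projective manifolds and orbifolds}, Geom. Topol. \textbf{17} (2013), 273--309.

\bibitem{Be}
A.~Beauville, \emph{Annulation du $H^1$ pour les fibr\'es en droites plats}, Lecture Notes in Math., vol. 1507, Springer, 1992, pp.~1--15.

\bibitem{Ca}
F.~Catanese, \emph{Moduli and classification of irregular Kaehler manifolds (and algebraic varieties) with Albanese general type fibrations}, Invent. Math. \textbf{104} (1991), 263--289.

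\bibitem{CP}
A.~Causin and G.P.~Pirola, \emph{Hermitian matrices and cohomology of K\"ahler varieties}, Manuscripta Math. \textbf{121} (2006), 157--168.

\bibitem{CL}
J.I.~Cogolludo and A.~Libgober, \emph{Mordell--Weil groups of elliptic threefolds and the Alexander module of plane curves}, J. Reine Angew. Math. \textbf{697} (2014), 15--55.

\bibitem{DSW}
Z.~Dvir, S.~Saraf, and A.~Wigderson, \emph{Improved rank bounds for design matrices and a new proof of Kelly's theorem}, Forum Math. Sigma \textbf{2} (2014), e4.

\bibitem{FY}
M.~Falk and S.~Yuzvinsky, \emph{Multinets, resonance varieties, and pencils of plane curves}, Compos. Math. \textbf{143} (2007), 1069--1088.

\bibitem{Fo}
J.~Forster, \emph{A linear lower bound on the unbounded error probabilistic communication complexity}, J. Comput. System Sci. \textbf{65} (2002), 612--625.

\bibitem{Hi}
E.~Hironaka, \emph{Polynomial periodicity for Betti numbers of covering surfaces}, Invent. Math. \textbf{108} (1992), 289--321.

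\bibitem{Hz}
F.~Hirzebruch, \emph{Arrangements of lines and algebraic surfaces}, Arithmetic and geometry, Vol.~II, Progr. Math., vol.~36, Birkh\"auser, 1983, pp.~113--140.

\bibitem{Li}
A.~Libgober, \emph{Characteristic varieties of algebraic curves}, Applications of algebraic geometry to coding theory, physics and computation (Eilat, 2001), Kluwer, 2001, pp.~215--254.

\bibitem{LY}
A.~Libgober and S.~Yuzvinsky, \emph{Cohomology of the Orlik--Solomon algebras and local systems}, Compositio Math. \textbf{121} (2000), 337--361.

\bibitem{Ok}
M.~Oka, \emph{Some plane curves whose complements have non-abelian fundamental groups}, Math. Ann. \textbf{218} (1975), 55--65.

\bibitem{Si}
C.~Simpson, \emph{Subspaces of moduli spaces of rank one local systems}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{26} (1993), 361--401.

\bibitem{Za}
O.~Zariski, \emph{On the problem of existence of algebraic functions of two variables possessing a given branch curve}, Amer. J. Math. \textbf{51} (1929), 305--328.

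\end{thebibliography}

\end{document}
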